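# A short proof of the count of superspecial points on Shimura curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Terakado, Xue and Yu counted the geometric and the $\mathbb F_p$-rational superspecial points of a Shimura curve, at primes of good and of bad reduction. We give a short proof of their theorem, including the local classification on which it rests. An eigenspace decomposition reduces the problem to counting orbits of unit groups of maximal quaternion orders on $\mathbb P^1(\mathbb F_{p^2})$. We also correct one misprinted coefficient.

## 1. The theorem

Let $B$ be an indefinite quaternion algebra over $\mathbb Q$ of discriminant $\Delta\ge1$, with a maximal order $O_B$. Let $p$ be a prime and $k=\overline{\mathbb F}_p$. The letter $\ell$ always denotes a prime, and a subscript $\ell$ or $p$ on a lattice or algebra denotes completion.

An *$O_B$-surface* is an abelian surface $A$ with a ring embedding $\iota:O_B\to\operatorname{End}A$. It is *superspecial* if $A$ is, over $k$, a product of supersingular elliptic curves. It satisfies the *determinant condition* if the characteristic polynomial of each $b\in O_B$ on $\operatorname{Lie}A$ is the image of the reduced characteristic polynomial of $b$.

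The Shimura curve $X$ is the coarse moduli scheme of $O_B$-surfaces satisfying this condition. Thus $X^{\rm sp}(k)$ is the set of isomorphism classes of superspecial such surfaces over $k$, and $X^{\rm sp}(\mathbb F_p)$ is the subset fixed by the Frobenius twist.

Let $W=\mathbb Z_{p^2}$, with nontrivial automorphism $\sigma$. The maximal order of the quaternion division algebra over $\mathbb Q_p$ is
$$\mathcal O=W\oplus W\Pi,\qquad \Pi^2=-p,\qquad \Pi a=a^\sigma\Pi\quad(a\in W).$$
Write $\alpha'=\Pi^{-1}\alpha\Pi$ for $\alpha\in\mathcal O$, and define five embeddings $\mathcal O\to \mathrm M_2(\mathcal O)$ by
$$\varphi_1(a)=\operatorname{diag}(a,a^\sigma),\qquad \varphi_2(a)=\operatorname{diag}(a^\sigma,a),\qquad \varphi_1(\Pi)=\varphi_2(\Pi)=\begin{pmatrix}0&-p\\1&0\end{pmatrix},$$
$$\varphi_3(\alpha)=\operatorname{diag}(\alpha,\alpha'),\qquad \varphi_4(\alpha)=\operatorname{diag}(\alpha',\alpha'),\qquad \varphi_5(\alpha)=\operatorname{diag}(\alpha,\alpha).$$

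Suppose $p\mid\Delta$. Fix a supersingular elliptic curve $E$ and identifications $O_{B,p}=\mathcal O=\operatorname{End}(E_k)_p$. A superspecial $O_B$-surface over $k$ has $A\cong E_k^2$, so it gives an embedding $\mathcal O\to \mathrm M_2(\mathcal O)$ up to $\mathrm{GL}_2(\mathcal O)$-conjugacy. Let $\Sigma_j$ be the set of isomorphism classes for which this embedding is conjugate to $\varphi_j$.

For any $p$, let $\Delta_0$ be the prime-to-$p$ part of $\Delta$, and put
$$N=p\Delta\ \text{ if }p\nmid\Delta,\qquad N=\Delta/p\ \text{ if }p\mid\Delta .$$
For a negative discriminant $d$, let $S_d$ be the quadratic order of discriminant $d$, and $h(d)$ its class number. The Eichler symbol $\{\frac d\ell\}$ is $1$ if $\ell$ divides the conductor of $S_d$, and is the Kronecker symbol $(\frac d\ell)$ otherwise. Put
$$e_n(d)=\prod_{\ell\mid n}\Bigl(1-\Bigl\{\frac d\ell\Bigr\}\Bigr),\qquad h_n(d)=\frac{2h(d)}{|S_d^\times|}\,e_n(d),$$
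and put $h_n(d)=0$ if $d$ is not a discriminant. For $n=3,4$, let $\delta_n=1$ if $p\equiv-1\pmod n$, and $\delta_n=0$ otherwise.

**Theorem.**

**(a)** *Every embedding $\mathcal O\to \mathrm M_2(\mathcal O)$ is $\mathrm{GL}_2(\mathcal O)$-conjugate to exactly one $\varphi_j$. If $p\mid\Delta$, then $X^{\rm sp}(k)=\Sigma_1\sqcup\Sigma_2\sqcup\Sigma_3$.*

**(b)** *Each set in the table has cardinality*
$$\frac{c_1}{12}\prod_{\ell\mid N}(\ell-1)+\frac{c_4}{4}\,e_N(-4)+\frac{c_3}{3}\,e_N(-3).$$

| Case | Set | $c_1$ | $c_4$ | $c_3$ |
|---|---|---|---|---|
| $p\nmid\Delta$ | $X^{\rm sp}(k)$ | $1$ | $1$ | $1$ |
| $p\mid\Delta$ | $\Sigma_4$, $\Sigma_5$ | $1$ | $1$ | $1$ |
| $p\mid\Delta$ | $\Sigma_3$ | $p+1$ | $1+(\frac{-4}p)$ | $1+(\frac{-3}p)$ |
| $p\mid\Delta$ | $\Sigma_1$, $\Sigma_2$ | $p^2-p$ | $2\delta_4$ | $2\delta_3$ |

**(c)** *Whether or not $p$ divides $\Delta$,*
$$|X^{\rm sp}(\mathbb F_p)|=\begin{cases}
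\frac12e_{\Delta_0}(-8)+\frac12e_{\Delta_0}(-4)&p=2,\\[2pt]
e_{\Delta_0}(-3)&p=3,\ 2\nmid\Delta_0,\\[2pt]
\frac12e_{\Delta_0}(-3)&p=3,\ 2\mid\Delta_0,\\[2pt]
\frac12\bigl(h_{\Delta_0}(-p)+h_{\Delta_0}(-4p)\bigr)&p>3.
\end{cases}$$

Parts (b) and (c) are the main theorem of Terakado–Xue–Yu [TXY, Theorem 6.1]. Part (a) is the classification they use to prove it [TXY, Theorem 4.4 and §5].

**A correction.** For $\Sigma_1$ and $\Sigma_2$, the statement in [TXY] has $c_1=p-1$. For $\Delta=6$ and $p=2$ this would give $|\Sigma_1|=5/6$, whereas the correct value is $1$. It is only a misprint: the mass formula used in their proof also gives $c_1=p(p-1)$.

### Previous work

The case $\Delta=1$ is due to Eichler and Deuring. For $p\mid\Delta$, the sets $\Sigma_3$ and $\Sigma_4\sqcup\Sigma_5$ are the edges and vertices of the dual graph of $X_k$, studied by Kurihara [Ku] and Jordan–Livné [JL]. Ribet [Ri] described these sets by bimodules and classified the "admissible" embeddings $\varphi_3,\varphi_4,\varphi_5$. The three local classes satisfying the determinant condition appear in Keating–Roberts [KR, §4].

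The only proof of the whole theorem that I know is that of [TXY]. It has three stages.

1. The five embeddings are classified by nonabelian Galois cohomology and distinguished by Dieudonné modules.
2. Each $\Sigma_j$ is identified with the class set of an endomorphism order. For $j=1,2$ this is a non-Eichler Bass order, treated with the general class number formula and Brzezinski's embedding numbers.
3. A base point over $\mathbb F_p$ is obtained from Honda–Tate theory and descent, and the Selberg trace formula is applied. A separate argument covers the case in which no base point exists.

Xue and Yang [XY] give another proof of the local classification, in every rank, by combining Ribet's theorem with a classification of truncated bimodules. They refer to [TXY] for the count.

### What is new

Apart from the correction, the contribution is the proof, which uses none of the tools in stages 1–3.

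- Lemma 2 lists the local lattices themselves, rather than their isomorphism classes, by linear algebra in a plane.
- This list reduces (b) to Burnside's lemma on a projective line. Only maximal quaternion orders occur.
- Lemma 4 reduces (c), in good and bad reduction alike, to counting elements of norm $p$ and trace divisible by $p$ in the same maximal orders. No rational base point is needed.

The bimodule dictionary is Ribet's. That Frobenius acts as an Atkin–Lehner involution is well known; see for example [St]. The proof of Lemma 2 is modelled on Drinfeld's argument with critical indices [Dr], [BC]. The weighted counts in §4 are those of Eichler's trace formula, as in [Gr, §1].

### Results used

We use basic facts on quaternion algebras and their local maximal orders [Vo], and three classical results. None of them involves quaternionic multiplication.

**(A)** (Deuring; see [Wa, Theorems 4.1 and 4.2].) There is a supersingular elliptic curve $E/\mathbb F_p$ whose Frobenius $\pi$ satisfies $\pi^2=-p$. The ring $R=\operatorname{End}(E_k)$ is a maximal order in the quaternion algebra $D$ ramified exactly at $p$ and $\infty$.

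**(B)** Every superspecial abelian surface over $k$ is isomorphic to $E_k^2$ (Deligne, Ogus, Shioda; [Og, Theorem 6.2], [Sh, Theorem 3.5]). Every full right $R$-lattice in $D^2$ is free (Eichler [Ei]).

**(C)** (Eichler; see [Vo, Main Theorem 25.3.19, Theorem 30.4.7 and §30.5].) Take a maximal order in the definite quaternion algebra of discriminant $N$. Let $O_1,\dots,O_s$ be the left orders of representatives of its right ideal classes. Then
$$\sum_i\frac1{|O_i^\times|}=\frac1{24}\prod_{\ell\mid N}(\ell-1).$$
Moreover, the number of $O_i^\times$-conjugacy classes of optimal embeddings $S_d\to O_i$, summed over $i$, is $h(d)e_N(d)$. An embedding is *optimal* if it extends to no larger quadratic order.

From now on $E$ is the curve in (A). We check at the end of §3 that this choice is harmless.

## 2. Surfaces as lattices

The element $\pi$ is a uniformizer of $R_p$ and a unit of $R_\ell$ for $\ell\ne p$. Hence $\pi R=R\pi$.

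Let $H$ be the definite quaternion algebra of discriminant $N$. The algebras $B\otimes H$ and $\mathrm M_2(D)$ have the same dimension and the same local invariants, so we may identify them. The space of columns $V=D^2$ is then a $(B,D)$-bimodule with endomorphism algebra $H$.

A *bilattice* is a full lattice $L\subset V$ stable under $O_B$ on the left and $R$ on the right.

**Lemma 1.** *Isomorphism classes of superspecial $O_B$-surfaces over $k$ correspond bijectively to $H^\times$-orbits of bilattices. The surface attached to $L$ is $(E_k^2,\iota)$, where $\iota(b)$ is the matrix of $b$ in a right $R$-basis of $L$. The Frobenius twist corresponds to $L\mapsto L\pi$.*

*Proof.* By (B), the isomorphism classes are the $\mathrm{GL}_2(R)$-conjugacy classes of embeddings $\iota:O_B\to \mathrm M_2(R)$. By Skolem–Noether, $\iota(b)=g^{-1}bg$ for some $g\in \mathrm{GL}_2(D)$, unique up to left multiplication by $H^\times$. The condition $g^{-1}O_Bg\subset \mathrm M_2(R)$ says exactly that $L=gR^2$ is a bilattice. By (B), every bilattice has this form, with $g$ unique up to right multiplication by $\mathrm{GL}_2(R)$. This gives the bijection.

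The curve $E$ is its own Frobenius twist, and the twist $f^{(p)}$ of $f\in R$ satisfies $f^{(p)}\pi=\pi f$. So twisting replaces $\iota$ by $\pi\iota\pi^{-1}=\pi^{-1}\iota\pi$. It therefore replaces $g$ by $g\pi$, and $L$ by $g\pi R^2=L\pi$. ∎

## 3. The five local types

Suppose $p\mid\Delta$. By Skolem–Noether, we can choose coordinates $V_p=D_p^2$ in which $B_p=D_p$ acts by left multiplication on each coordinate. Then
$$H_p=\mathrm M_2(\mathbb Q_p),\qquad V_p=K^2\oplus K^2\Pi,\qquad\text{where }K=W[1/p].$$

A *local bilattice* is a full lattice in $V_p$ stable under $\mathcal O$ on both sides. It has *type $j$* if the left action is given by $\varphi_j$ in some right $\mathcal O$-basis. Thus a global bilattice $L$ represents a point of $\Sigma_j$ exactly when $L_p$ has type $j$.

Let $\Lambda$ be a $\mathbb Z_p$-lattice in $\mathbb Q_p^2$. Let $y$ be a subspace of the $\mathbb F_{p^2}$-plane $\Lambda W/p\Lambda W$, with preimage $\tilde y\subset\Lambda W$. Put
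$$L(\Lambda,y)=\tilde y\oplus\Lambda W\Pi .$$
This lattice is $W$-stable on both sides and lies between $\Lambda\mathcal O$ and $\Pi\Lambda\mathcal O=\Lambda\mathcal O\Pi$. It is therefore a local bilattice. Its two summands determine $\Lambda$ and $y$, and $\gamma L(\Lambda,y)=L(\gamma\Lambda,\gamma y)$ for $\gamma\in H_p^\times$. Call a line $y$ *rational* if it is defined over $\mathbb F_p$, that is, if $y^\sigma=y$.

**Lemma 2.** *Every local bilattice has exactly one type. The map $L\mapsto L\Pi$ exchanges types 1 and 2, exchanges types 4 and 5, and preserves type 3. Moreover:*

- *type 5 consists of the lattices $\Lambda\mathcal O$;*
- *type 3 consists of the $L(\Lambda,y)$ with $y$ a rational line;*
- *type 1 consists of the $L(\Lambda,y)$ with $y$ a non-rational line.*

*Proof.* **Step 1: the types are distinct.** Reduce the matrices $\varphi_j$ modulo $\Pi$. For $j=3,4,5$, the element $\Pi$ acts as zero, and $a\in W$ has eigenvalues $(a,a^\sigma)$, $(a^\sigma,a^\sigma)$, $(a,a)$ respectively. For $j=1,2$, the element $\Pi$ acts with rank one, and $a$ acts on its image by $a^\sigma$ and $a$ respectively. So no two $\varphi_j$ are conjugate.

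Multiplying a basis on the right by $\Pi$ replaces $\varphi_j$ by $\Pi^{-1}\varphi_j\Pi$. This permutes the types as stated.

**Step 2: the type of $L(\Lambda,y)$.** Let $v_1,v_2$ be a basis of $\Lambda$. These vectors commute with $\mathcal O$. If $y$ is the whole plane, zero, or the rational line spanned by $v_1$, then $L(\Lambda,y)$ has the right basis
$$(v_1,v_2),\qquad(v_1\Pi,v_2\Pi),\qquad\text{or}\qquad(v_1,v_2\Pi).$$
Its type is accordingly 5, 4 or 3.

If $y$ is a non-rational line, spanned by the image of $v\in\Lambda W$, then $v,v^\sigma$ is a $W$-basis of $\Lambda W$. So $L(\Lambda,y)$ has the right basis $(v,v^\sigma\Pi)=(v,\Pi v)$. Since $av=va$, $a(\Pi v)=(\Pi v)a^\sigma$ and $\Pi(\Pi v)=-pv$, its type is 1.

**Step 3: every other local bilattice has type 2.** Write $W=\mathbb Z_p[\omega]$, so that $\omega-\omega^\sigma$ is a unit. Let $L$ be a local bilattice. If $x=x_0+x_1\Pi\in L$ with $x_0,x_1\in K^2$, then
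$$\omega x-x\omega=(\omega-\omega^\sigma)x_1\Pi\in L .$$
Hence $L=L_0\oplus L_1\Pi$ for two $W$-lattices $L_0,L_1\subset K^2$. Both
$$L\Pi=pL_1\oplus L_0\Pi\qquad\text{and}\qquad \Pi L=pL_1^\sigma\oplus L_0^\sigma\Pi \tag{1}$$
are contained in $L$. So both $L_1$ and $L_1^\sigma$ lie between $L_0$ and $p^{-1}L_0$.

Note that a $\sigma$-stable $W$-lattice in $K^2$ has the form $\Lambda W$. Indeed, if it contains $z=z_0+\omega z_1$ with $z_0,z_1\in\mathbb Q_p^2$, then it contains $z_1=(z-z^\sigma)/(\omega-\omega^\sigma)$, and hence $z_0$.

If $L_1=L_1^\sigma$, it follows that $L$ is an $L(\Lambda,y)$.

Otherwise $L_1$ and $L_1^\sigma$ are distinct lattices of equal volume, so they give two distinct lines in the plane $p^{-1}L_0/L_0$. Then $L_0=L_1\cap L_1^\sigma$ is $\sigma$-stable. By (1), $L\Pi$ is an $L(\Lambda,y)$ with $y=pL_1/pL_0$ a non-rational line. So $L\Pi$ has type 1, and $L$ has type 2. ∎

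**Proof of part (a).** By Skolem–Noether, any embedding $\mathcal O\to \mathrm M_2(\mathcal O)$ has the form $\alpha\mapsto g^{-1}\alpha g$. It thus comes from the local bilattice $g\mathcal O^2\subset D_p^2$, and Lemma 2 gives the first assertion.

The ring $R$ acts on $\operatorname{Lie}E_k$ through an embedding of $R/\pi R=\mathbb F_{p^2}$ into $k$. So $\iota(b)$ acts on $\operatorname{Lie}E_k^2$ by its reduction modulo $\pi$. For $\alpha\in a+W\Pi$, the reduced characteristic polynomial is $(T-a)(T-a^\sigma)$ modulo $p$. The reduction of $\varphi_j(\alpha)$ is triangular, with the same diagonal as that of $\varphi_j(a)$. Hence the determinant condition holds exactly for $j=1,2,3$. ∎

If $p\nmid\Delta$, the determinant condition always holds, because $O_B\otimes k=\mathrm M_2(k)$ has only one two-dimensional module up to isomorphism.

For $p\mid\Delta$, Step 1 shows that the type can be read off from the $O_B$-module $\operatorname{Lie}A$, given one of the two embeddings of the residue field of $O_{B,p}$ into $k$. So another choice of $E$, or of the identifications with $\mathcal O$, can only exchange $\Sigma_1$ with $\Sigma_2$ and $\Sigma_4$ with $\Sigma_5$. This does not affect the theorem.

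## 4. Geometric points

Now let $p$ be arbitrary. If $p\nmid\Delta$, call every bilattice *standard*. If $p\mid\Delta$, call a bilattice $M$ *standard* when $M_p$ has type 5.

Recall that a lattice is determined by its completions, and that these can be changed freely at finitely many primes. In particular, standard bilattices exist. Put $O(M)=\{\gamma\in H:\gamma M\subset M\}$.

**Lemma 3.** *For each $\ell$, the completions $M_\ell$ of standard bilattices form one $H_\ell^\times$-orbit, and the orders $O(M)_\ell$ are maximal.*

*Proof.* If $\ell=p$ and $p\mid\Delta$, then $M_p=\Lambda\mathcal O$ and $O(M)_p=\operatorname{End}\Lambda$, so the claim is clear.

Otherwise one of $O_{B,\ell}$ and $R_\ell$ is $\mathrm M_2(\mathbb Z_\ell)$. Hence $O_{B,\ell}\otimes R_\ell^{\rm op}\cong \mathrm M_2(S)$ for a maximal quaternion $\mathbb Z_\ell$-order $S$. Under Morita equivalence, $M_\ell$ corresponds to a left $S$-lattice of $\mathbb Z_\ell$-rank 4. Such a lattice is free of rank one, since left ideals of $S$ are principal. So the $M_\ell$ are all isomorphic, with endomorphism ring $S^{\rm op}$. An isomorphism between two of them extends to an element of $H_\ell^\times$. ∎

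Fix a standard $M$. By Lemma 3, the map $I\mapsto IM$ is an $H^\times$-equivariant bijection from right fractional $O(M)$-ideals to standard bilattices: locally it is $xO(M)_\ell\mapsto xM_\ell$. Also $O(IM)$ is the left order of $I$. So if $M_1,\dots,M_s$ represent the $H^\times$-orbits of standard bilattices, then (C) applies to the orders $O_i=O(M_i)$.

Define
$$m(t,n)=\sum_i\frac{\#\{\gamma\in O_i:\operatorname{trd}\gamma=t,\ \operatorname{nrd}\gamma=n\}}{|O_i^\times|}.$$
Suppose $t^2<4n$. An element counted here is an embedding of $\mathbb Z[T]/(T^2-tT+n)$ into $O_i$. It extends to an optimal embedding of exactly one overorder $S_d$, and its $O_i^\times$-conjugacy class has $|O_i^\times|/|S_d^\times|$ elements. So (C) gives
$$m(t,n)=\frac12\sum_{f\ge1}h_N\Bigl(\frac{t^2-4n}{f^2}\Bigr).\tag{2}$$
In particular, $m(0,1)=e_N(-4)/4$ and $m(\pm1,1)=e_N(-3)/6$.

**Proof of part (b).** By Lemmas 1 and 2, the Frobenius twist gives bijections $\Sigma_1\cong\Sigma_2$ and $\Sigma_4\cong\Sigma_5$. So let $\Sigma$ be $X^{\rm sp}(k)$ if $p\nmid\Delta$, and one of $\Sigma_5,\Sigma_3,\Sigma_1$ if $p\mid\Delta$.

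Each bilattice $L$ representing a point of $\Sigma$ *lies over* one standard bilattice $M$, defined as follows. If $L$ is standard, take $M=L$. Otherwise $L_p=L(\Lambda,y)$, and we take $M_p=\Lambda\mathcal O$ and $M_\ell=L_\ell$ for $\ell\ne p$.

Let $Y_i$ be the set of such $L$ lying over $M_i$. The map $L\mapsto M$ is $H^\times$-equivariant. Hence the stabilizer in $H^\times$ of any $L\in Y_i$ lies in $O_i^\times$, and
$$\Sigma=\bigsqcup_iO_i^\times\backslash Y_i.\tag{3}$$
By Lemma 2,
$$Y_i\cong\begin{cases}\mathbb P^1(\mathbb F_p)&\Sigma=\Sigma_3,\\ \mathbb P^1(\mathbb F_{p^2})\smallsetminus\mathbb P^1(\mathbb F_p)&\Sigma=\Sigma_1,\\ \text{a point}&\text{otherwise.}\end{cases}$$
In the first two cases $O_i^\times$ acts through $O_i/pO_i\cong \mathrm M_2(\mathbb F_p)$.

The units of $O_i$ are its elements of norm 1. The units $\pm1$ fix all $c_1$ points of $Y_i$. Any other unit $u$ has trace $t\in\{0,\pm1\}$, because $H$ is definite. We claim that $u$ fixes $c_4$ points if $t=0$, and $c_3$ points if $t=\pm1$.

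This is trivial if $Y_i$ is a point. In the other cases, $u$ is not scalar modulo $p$. Indeed, $\mathbb Z[u]$ is integrally closed, so $(u-n)/p$ is not integral for any $n\in\mathbb Z$. The eigenlines of $u$ therefore correspond bijectively to the distinct roots of $T^2-tT+1$ in $\mathbb F_{p^2}$, with rational lines corresponding to roots in $\mathbb F_p$. There are $1+(\frac{t^2-4}p)$ roots in $\mathbb F_p$. There are two roots outside $\mathbb F_p$ if this symbol is $-1$, and none otherwise. This proves the claim.

Burnside's lemma applied to (3) now gives
$$|\Sigma|=c_1\sum_i\frac2{|O_i^\times|}+c_4\,m(0,1)+c_3\bigl(m(1,1)+m(-1,1)\bigr).$$
By (C) and (2), this is the formula in (b). ∎

## 5. Rational points

If $p\mid\Delta$, Frobenius exchanges $\Sigma_1$ and $\Sigma_2$, so $X^{\rm sp}(\mathbb F_p)\subset\Sigma_3$. We therefore use (3) with $\Sigma=\Sigma_3$ if $p\mid\Delta$, and with $\Sigma=X^{\rm sp}(k)$ if $p\nmid\Delta$. Put
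$$P_i=\{(L,\gamma)\in Y_i\times H^\times:\ \gamma L=L\pi\}.$$

By Lemma 1, the class of $L$ is fixed by Frobenius exactly when such a $\gamma$ exists. In that case the possible $\gamma$ form a coset of the stabilizer of $L$. By the orbit–stabilizer formula, each Frobenius-fixed orbit in $Y_i$ contributes exactly $|O_i^\times|$ pairs to $P_i$. The other orbits contribute none. Hence
$$|X^{\rm sp}(\mathbb F_p)|=\sum_i\frac{|P_i|}{|O_i^\times|}.\tag{4}$$

**Lemma 4.** *The map $(L,\gamma)\mapsto\gamma$ is a bijection from $P_i$ onto*
$$\{\gamma\in O_i:\ \operatorname{nrd}\gamma=p,\ \operatorname{trd}\gamma\in p\mathbb Z\}.$$

*Proof.* If $(L,\gamma)\in P_i$, then $\gamma^2L=L\pi^2=pL$, so $u=\gamma^2/p\in O_i^\times$. Thus $\operatorname{nrd}\gamma=p$ and $(\operatorname{trd}\gamma)^2=p(\operatorname{trd}u+2)\in p\mathbb Z$. Since $\operatorname{trd}\gamma$ is rational, it lies in $p\mathbb Z$.

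Now fix any $\gamma\in H$ of norm $p$ and trace $t\in p\mathbb Z$, and write $M=M_i$ and $O=O_i$. We must show that the equation $\gamma L=L\pi$ has exactly one solution $L\in Y_i$ if $\gamma\in O$, and none otherwise. This can be checked one prime at a time.

*At $\ell\ne p$.* Here $L_\ell=M_\ell$, and the equation reads $\gamma M_\ell=M_\ell$. Since $\operatorname{nrd}\gamma$ is a unit, this holds exactly when $\gamma\in O_\ell$.

*At $p$, when $p\nmid\Delta$.* Here $L_p=M_p$, and $H_p$ is a division algebra with valuation ring $O_p$. So $\gamma\in O_p$ automatically. By Lemma 3, $M_p\pi=xM_p$ for some $x\in H_p^\times$. Then $x^2M_p=pM_p$, so $x$ and $\gamma$ have the same valuation. Hence the equation $\gamma M_p=M_p\pi$ also holds automatically.

*At $p$, when $p\mid\Delta$.* Write $M_p=\Lambda\mathcal O$. By Lemma 2 and (1),
$$L_p=\Lambda'W\oplus\Lambda W\Pi,\qquad L_p\pi=L_p\Pi=p\Lambda W\oplus\Lambda'W\Pi,$$
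where $\Lambda'$ ranges over the sublattices of index $p$ in $\Lambda$. The equation becomes
$$\gamma\Lambda=\Lambda',\qquad \gamma\Lambda'=p\Lambda .$$
The first condition has a solution $\Lambda'$, necessarily unique, exactly when $\gamma\in\operatorname{End}\Lambda=O_p$. The second then follows, because $\gamma^2/p=(t/p)\gamma-1$ lies in $O_p$ and has norm 1. ∎

**Proof of part (c).** Since $H$ is definite, (4) and Lemma 4 give
$$|X^{\rm sp}(\mathbb F_p)|=\sum_{t\in p\mathbb Z,\ t^2<4p}m(t,p).$$
For $p>3$ only $t=0$ occurs. For $p=2,3$ the values $t=\pm p$ occur as well. By (2), the sum equals
$$\begin{cases}
\frac12h_N(-8)+h_N(-4)=\frac12e_N(-8)+\frac12e_N(-4)&p=2,\\[2pt]
\frac12h_N(-12)+\frac32h_N(-3)=\frac12e_N(-12)+\frac12e_N(-3)&p=3,\\[2pt]
\frac12h_N(-4p)+\frac12h_N(-p)&p>3.
\end{cases}$$
Here we used $h(-3)=h(-4)=h(-8)=h(-12)=1$.

In each line, every discriminant has Eichler symbol $0$ at $p$. So $N$ may be replaced by its prime-to-$p$ part $\Delta_0$. Finally, $S_{-12}$ has conductor 2, so $e_{\Delta_0}(-12)$ equals $e_{\Delta_0}(-3)$ if $\Delta_0$ is odd and vanishes if $\Delta_0$ is even. This proves (c) and completes the proof of the Theorem. ∎

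## 6. Complement: existence over $\mathbb F_q$

The same lemmas give the existence criterion [TXY, Theorem 3.8], which was not used above. Its cases combine when stated in terms of $N$.

**Corollary.** *Let $q=p^r$, let $\xi$ be a Weil $q$-number, and put $\beta=\xi/p^{\lfloor r/2\rfloor}$. Consider superspecial $O_B$-surfaces over $\mathbb F_q$ satisfying the determinant condition. There is one whose Frobenius has the same minimal polynomial as $\xi$ if and only if one of the following holds:*

1. *$r$ is even and $\beta=\pm1$;*
2. *$r$ is even, $\beta^2-t\beta+1=0$ with $t\in\{0,\pm1\}$, and no prime dividing $N$ splits in $\mathbb Q(\beta)$;*
3. *$r$ is odd, $\beta^2-t\beta+p=0$ with $t\in p\mathbb Z$ and $t^2<4p$, and no prime dividing $N$ splits in $\mathbb Q(\beta)$.*

*Proof.* Let $(E_k^2,\iota)$ correspond to $L=gR^2$. An $\mathbb F_q$-model gives an isomorphism $c$ from the twist $(E_k^2,\pi^r\iota\pi^{-r})$ to $(E_k^2,\iota)$, and the Frobenius of the model is $c\pi^r$.

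Conversely, every such $c$ comes from a model. Indeed, $(c\pi^r)^2\pi^{-2r}$ lies in the finite group $\operatorname{Aut}(E_k^2,\iota)$. So $(c\pi^r)^n=\pi^{rn}$ for some even $n>0$, which is the cocycle condition for Galois descent from $\mathbb F_{q^n}$ to $\mathbb F_q$.

After conjugation by $g$, the possible Frobenius endomorphisms are therefore the $\gamma\in H^\times$ with $\gamma L=L\pi^r$. Divide them by $p^{\lfloor r/2\rfloor}$, and let $L$ range over the bilattices representing points of $X^{\rm sp}(k)$.

For odd $r$ we obtain, up to conjugacy, the elements listed in Lemma 4. For even $r$ we obtain the elements stabilizing some $L$. As $L$ and $L\pi$ have the same stabilizer, these are conjugate to units of the $O_i$. All units occur: this is clear if $p\nmid\Delta$, and if $p\mid\Delta$ each unit has an eigenline over $\mathbb F_{p^2}$.

Finally, for $t^2<4n$, formula (2) shows that $m(t,n)>0$ exactly when no prime dividing $N$ splits in $\mathbb Q(\sqrt{t^2-4n})$. ∎
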